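\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\Rc}{\mathbf{Rc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Fundamental groups and quadratic curvature decay]{On the fundamental groups of open manifolds with positive Ricci curvature and quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated virtually nilpotent group is the fundamental group of an open manifold with positive Ricci curvature and quadratic curvature decay. For the integral Heisenberg group the manifold has dimension $17$. The rate of decay is optimal: under nonnegative Ricci curvature, decay of order $r^{-2-\epsilon}$ forces the fundamental group to be virtually abelian.
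\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be an open manifold, that is, a complete, connected and noncompact one, with $\Rc_g\ge 0$. Fix $p\in M$ and put $r=d(p,\cdot)$. By theorems of Milnor \cite{Milnor} and Gromov \cite{Gromov}, each finitely generated subgroup of $\pi_1(M)$ is virtually nilpotent. If the sectional curvature is nonnegative, then $\pi_1(M)$ is even virtually abelian, by the work of Cheeger and Gromoll \cite{CG}.

The stronger conclusion fails for Ricci curvature. Wei \cite{Wei} realized all finitely generated torsion-free nilpotent groups by open manifolds of positive Ricci curvature, and Wilking \cite{Wilking} extended this to all finitely generated virtually nilpotent groups; see also \cite{BW}. This leads to the problem of deciding which geometric conditions restore virtual abelianness \cite[Question 1.3]{PanSurvey}. Known sufficient conditions concern the escape rate of geodesic loops \cite{PanEscape}, the asymptotic cones of the universal cover \cite{PanCones}, and the diameter growth in dimensions below $12$ \cite{NPZ}.

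We settle this problem for the natural scale-invariant condition on the curvature tensor, namely \emph{quadratic curvature decay}:
\begin{align}\label{eqn: quadratic}
|\Rm_g|\ \le\ C(1+r)^{-2}.
\end{align}
On its own, (\ref{eqn: quadratic}) does not restrict the topology \cite{LS}. Combined with $\Rc_g\ge0$, it gives finite topological type when the volume growth is Euclidean \cite{SS}; for examples of infinite type under the corresponding lower curvature bound, see \cite{JY}.

The examples of Wei and Wilking violate (\ref{eqn: quadratic}), for a structural reason. They have the form $dr^2+f(r)^2g_{S^m}+g_r$, where $g_r$ is a family of metrics on a nilmanifold, or on a closed manifold built from one. A direction whose length behaves like $r^{\lambda}$ contributes $\lambda(1-\lambda)r^{-2}$ to the radial Ricci curvature. A commutator direction has to shrink at least like $r^{-1}$, so it contributes at most $-2r^{-2}$, and the sphere has to make up for this. If $f\sim r^{\lambda}$, we get $1-\lambda>2/m$, and the curvature of the sphere then decays more slowly than $r^{-2+4/m}$. The exponent $2$ is approached only as the dimension tends to infinity. To our knowledge, it has been open whether $\Rc_g\ge 0$ and (\ref{eqn: quadratic}) allow any finitely generated fundamental group that is not virtually abelian.

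Our main result shows that they allow all groups left by the theorems of Milnor and Gromov.

\begin{theorem}[Realization with quadratic decay]\label{thm: main}
Let $\Gamma$ be a finitely generated virtually nilpotent group. For every sufficiently large $n$ there is an open $n$-manifold $(M,g)$ with $\pi_1(M)\cong\Gamma$, and there are constants $c,C_l>0$, such that
\begin{align}\label{eqn: main}
\Rc_g\ \ge\ \frac{c}{(1+r)^{2}}\,g\qquad\text{and}\qquad
|\nabla^l\Rm_g|\ \le\ \frac{C_l}{(1+r)^{2+l}}\quad\text{for all } l\ge 0.
\end{align}
When $\Gamma$ is the integral Heisenberg group, one can take $n=17$.
\end{theorem}

\begin{corollary}\label{cor: classification}
A finitely generated group is the fundamental group of an open manifold with nonnegative Ricci curvature and quadratic curvature decay if and only if it is virtually nilpotent.
\end{corollary}

The exponent in (\ref{eqn: main}) cannot be raised. Indeed, results of Kasue \cite{Kasue} and Pan \cite{PanEscape} combine to give the following statement, whose short proof is included in \S 7.

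\begin{proposition}[Faster decay]\label{prop: faster}
Let $M$ be an open manifold with $\Rc\ge0$ and $\sec\ge -k(r)$, where $k\ge0$ is continuous and nonincreasing, and $\int_0^\infty sk(s)\,ds<\infty$. Then $\pi_1(M)$ is virtually abelian. This applies in particular if $|\Rm|=O(r^{-2-\epsilon})$ for some $\epsilon>0$.
\end{proposition}

We will deduce Theorem \ref{thm: main} from a more precise statement.

\begin{theorem}[Products with a simply connected manifold]\label{thm: product}
Let $N$ be a simply connected nilpotent Lie group, and let $\mathfrak n=\mathfrak n^1\supset\mathfrak n^2\supset\cdots$ be the lower central series of its Lie algebra. Let $F$ be a point or a closed connected manifold of positive Ricci curvature. Suppose a finite group $Q$ acts on $N$ by automorphisms and on $F$ by isometries, and $\Gamma\le N\rtimes Q$ is a discrete subgroup acting freely and cocompactly on $N\times F$. Let $K\ge4$ be an even integer with
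\begin{align}\label{eqn: K}
K\ >\ 4\sum_k k(k-1)\dim(\mathfrak n^k/\mathfrak n^{k+1}).
\end{align}
Then there is a simply connected noncompact manifold $B$ of dimension $K+4$ such that $B\times\big((N\times F)/\Gamma\big)$ has a complete metric satisfying (\ref{eqn: main}).
\end{theorem}

Let us describe the construction. We replace Wei's sphere by $K$ circles of length about $r^{1/2}$. They are flat, and together they contribute $\frac K4r^{-2}$ to the radial Ricci curvature; this is the origin of (\ref{eqn: K}). Two difficulties appear.

The first is that a growing circle tends to have negative Ricci curvature in its own direction, unless it is allowed to close up, as the angular circle does at the origin of $\R^2$. We therefore warp the circles over a thin planar wedge, and let them take turns in closing up along short arcs of its two sides. The arcs are short enough that each circle only feels the average effect. Where one arc meets the next, smoothness requires a right-angled corner. There are infinitely many such points, and the main estimate of the paper, in \S 4, inserts the corners at an arbitrarily small cost in Ricci curvature.

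The second is that closing up a circle of length $r^{1/2}$ creates curvature of order at least $r^{-1}$. So we close up a \emph{multiple} of the circle, and double the multiplicity each time $r$ is multiplied by $4$. The loops that bound discs then have length comparable to $r$, and the local geometry is the same at all scales. This produces orbifold singularities of unbounded order, which we resolve with a small two-torus bundle.

\begin{remark}\label{rmk: credit}
Several ingredients are borrowed. The weighted metrics on $N$ are those of Wei \cite{Wei}, and the use of a compact Lie group to accommodate torsion is due to Wilking \cite{Wilking}. Infinite sequences of arcs along which circles close up in cyclic order occur in the Ricci-flat metrics of Khuri, Reiris, Weinstein and Yamada \cite{KRWY}, and the functions $U_I$ of \S 4 are locally the classical Weyl potentials of such arcs. Positive Ricci curvature on closed manifolds with torus actions of cohomogeneity two is studied in \cite{Reiser}. Lemma \ref{lem: layer} is a boundary deformation of the kind used by Perelman \cite{Perelman} and by B\"ar and Hanke \cite{BH}; we prove the version that we need.
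\end{remark}

\begin{remark}
Corollary \ref{cor: classification} concerns finitely generated groups only. Milnor's conjecture on finite generation was disproved by Bru\`e, Naber and Semola \cite{BNS7,BNS6}, and by Wu and Yan \cite{WY} in dimensions four and five. The examples in \cite{BNS6} have curvature decay $r^{-2+\eta}$ for any given $\eta>0$, and abelian fundamental group.
\end{remark}

The paper is arranged as follows. We set up the warped metrics and prove two deformation lemmas in \S 2. We build the model over the wedge in \S 3, insert the corners in \S 4, and close up the circles in \S 5. Theorems \ref{thm: product} and \ref{thm: main} are proven in \S 6, and Proposition \ref{prop: faster} in \S 7.

\section{Background}

This section collects the curvature formulas, the terminology and the two lemmas used in \S\S 3--5.

\subsection{Warped metrics over a surface}
Let $(\Sigma,g)$ be a surface with Gauss curvature $\kappa_g$. Given finitely many functions $u_a$ on $\Sigma$ and multiplicities $d_a$, put $W=\sum_ad_au_a$ and consider
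\begin{align*}
G\ =\ g+\sum_ae^{2u_a}g_{\R^{d_a}}.
\end{align*}
The Ricci tensor of $G$ is block diagonal (see \cite[Chapter 9]{Besse}). It equals the bilinear form $R_\Sigma$ on $T\Sigma$, and $R_a$ times the metric on the factor $\R^{d_a}$, where
\begin{align}\label{eqn: Ricci}
R_\Sigma\ =\ \kappa_g\,g-\sum_ad_a\big(\nabla^2u_a+du_a^2\big),\qquad
R_a\ =\ -\Delta u_a-\langle\nabla W,\nabla u_a\rangle.
\end{align}
If a factor $\R^{d_a}$ is replaced by a manifold $(F,g_F)$, the form $\Rc_{g_F}$ is added to its block. In conformal coordinates, with $g=e^{2\nu}g_0$ and $g_0=dx^2+dy^2$, these formulas read
\begin{align}\label{eqn: Ricci_conformal}
\begin{split}
R_\Sigma\ &=\ -(\Delta_0\nu)g_0-\sum_ad_a\big(\partial^2u_a+du_a^2\big)+2\,d\nu\cdot dW-\langle d\nu,dW\rangle_0\,g_0,\\
e^{2\nu}R_a\ &=\ -\Delta_0u_a-\langle dW,du_a\rangle_0.
\end{split}
\end{align}
Here $\partial^2$ is the coordinate Hessian and the dot is the symmetric product.

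Replacing $G$ by $e^{-2\varphi}G$, for a function $\varphi$ on $\Sigma$, amounts to replacing $g$ by $e^{-2\varphi}g$ and each $u_a$ by $u_a-\varphi$. If $m=2+\sum d_a$, then
\begin{align}\label{eqn: conformal}
\Rc(e^{-2\varphi}G)\ =\ \Rc(G)+(m-2)\big(\nabla_G^2\varphi+d\varphi^2\big)+\big(\Delta_G\varphi-(m-2)|d\varphi|^2\big)G.
\end{align}
The Hessian $\nabla^2_G\varphi$ equals $\nabla^2\varphi$ on $T\Sigma$, and $\langle\nabla u_a,\nabla\varphi\rangle G$ on $\R^{d_a}$.

In \S\S 2--5 the indices $a$ are of three kinds, and each has a \emph{growth exponent} $p_a$:
\begin{enumerate}
\item the circle indices $i=1,\ldots,K$, with $d_i=1$ and $p_i=\frac12$;
\item the indices $a$ in a finite set $\mathcal N$, with $p_a=-\alpha_a<0$;
\item one index $*$, with $d_*\ge0$ and $p_*=1$, which is omitted if $d_*=0$.
\end{enumerate}
We put $A=\sum_{\mathcal N}d_a\alpha_a$ and $A_2=\sum_{\mathcal N}d_a\alpha_a^2$, and we assume that
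\begin{align}\label{eqn: budget}
K\ge4\ \text{ is even},\qquad K>4(A+A_2).
\end{align}

\subsection{Configurations}
From now on $\Sigma$ is homeomorphic to a closed half-plane, and its end is identified with a strip $\{t\ge t_0,\ 0\le y\le\delta\}$. We put $\Phi(t,y)=(t+\log4,y)$, and we say that a statement holds \emph{far out} if it holds outside a compact set.

\subsubsection{Arcs}
An \emph{arc system} is a locally finite subdivision of $\partial\Sigma$ into compact arcs $I$. Each arc has an index $i(I)\in\{1,\ldots,K\}$, a color $c(I)\in\{1,2\}$ and a multiplicity $n_I\in\Z_{>0}$, subject to the following conditions:
\begin{enumerate}
\item[(A1)] adjacent arcs have different indices and different colors;
\item[(A2)] far out, $\Phi$ sends arcs to arcs, preserves indices and colors, and doubles multiplicities;
\item[(A3)] the vectors $v_I=n_Ie_{i(I)}+e'_{c(I)}$ generate $\Z^K\times\Z^2$, where $e_i$ and $e_c'$ are the standard basis vectors of the two factors.
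\end{enumerate}

\subsubsection{Even functions}
A \emph{boundary chart} is a conformal chart $(x,y)$, $y\ge0$. A function is \emph{even} in this chart if it is a smooth function of $(x,y^2)$. A \emph{corner chart} is a conformal chart $(x_1,x_2)$, $x_1,x_2\ge0$, and there a function is even if it is a smooth function of $(x_1^2,x_2^2)$. We always assume that $\partial\Sigma$ is covered by such charts in which the conformal factor of $g$ is even, and we only use those. Thus the metric doubles smoothly across the boundary, which is geodesic, and evenness means invariance under the reflections of the double.

\subsubsection{Three types of configurations}
A \emph{configuration} consists of an arc system, a metric $g$, and functions $u_a$ that are smooth in the interior of $\Sigma$, such that far out
\begin{align}\label{eqn: similar}
\Phi^*g=16g\qquad\text{and}\qquad\Phi^*u_a=u_a+p_a\log4.
\end{align}
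We distinguish the following behaviors at the boundary.

\emph{Smooth configurations.} There are no corners, and all $u_a$ are smooth up to the boundary. They are even near each boundary point, except that $u_{i(I)}$ need not be even along a compact subset of the interior of $I$.

\emph{Configurations of order $\sigma\in(0,1]$.} The corners are exactly the endpoints of the arcs. Near an interior point of $I$, the function $u_{i(I)}-\sigma\log y$ is smooth and the other $u_a$ are even. In a corner chart with $I=\{x_1=0\}$ and $J=\{x_2=0\}$, the functions $u_{i(I)}-\sigma\log x_1$ and $u_{i(J)}-\sigma\log x_2$ and all the other $u_a$ are even.

\emph{Closed configurations.} These are the configurations of order $1$ for which, along each arc $I$, the function $u_{i(I)}-\log y$ is even and $|\nabla(n_Ie^{u_{i(I)}})|=1$.

Fix a smooth function $\varrho>0$, even along the boundary, with $\Phi^*\varrho=4\varrho$ far out. A configuration is \emph{positive} if, for some $c>0$,
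\begin{align*}
R_\Sigma\ \ge\ c\varrho^{-2}g\qquad\text{and}\qquad R_a\ \ge\ c\varrho^{-2}\quad\text{for all }a\ne*
\end{align*}
in the interior of $\Sigma$. Nothing is required of $R_*$. Our aim in \S\S 3--5 is to produce a positive closed configuration.

\subsection{Two deformation lemmas}
Fix a smooth, concave and nondecreasing function $\mu$ with $\mu(z)=z$ for $z\le\frac12$ and $\mu(z)=1$ for $z\ge2$. The function $\mathsf m(f_0,f_1)=f_0\,\mu(f_1/f_0)$ is concave, homogeneous of degree one and nondecreasing in each variable. It equals $\min(f_0,f_1)$ unless $\frac12<f_1/f_0<2$.

\begin{lemma}[Regularized minimum]\label{lem: min}
Fix a circle index $i$, the metric $g$ and all $u_a$ with $a\ne i$. Let $R^{(0)}$, $R^{(1)}$ and $\hat R$ denote the quantities (\ref{eqn: Ricci}) when $e^{u_i}$ equals $f_0$, $f_1$ and $\mathsf m(f_0,f_1)$, respectively. Then there are functions $\lambda_0,\lambda_1\ge0$ with $\lambda_0+\lambda_1=1$ such that $\hat R\ge\lambda_0R^{(0)}+\lambda_1R^{(1)}$ in every block.
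\end{lemma}

\begin{proof}
Put $\hat f=\mathsf m(f_0,f_1)$ and $\lambda_k=f_k\,\partial_k\mathsf m/\mathsf m$. Homogeneity gives $\lambda_0+\lambda_1=1$, and the chain rule and concavity give
\begin{align*}
d\log\hat f=\sum_k\lambda_k\,d\log f_k,\qquad
-\frac{\nabla^2\hat f}{\hat f}\ \ge\ -\sum_k\lambda_k\frac{\nabla^2f_k}{f_k}.
\end{align*}
Since $d_i=1$, each expression in (\ref{eqn: Ricci}) is affine in the pair $(-\nabla^2f/f,\ d\log f)$, where $f=e^{u_i}$, and is nondecreasing in the first entry.
\end{proof}

By a \emph{side} we mean the whole boundary in a smooth configuration, and an arc in a configuration of order $\sigma$. Let $s_S$ denote the distance to the side $S$. For a configuration of order $\sigma$, a \emph{companion} of $G$ is a metric obtained near an arc $I$ by replacing $e^{u_{i(I)}}$ with $s_I$. Near a corner this may be done for one or both of the two arcs.

\begin{lemma}[Boundary layer]\label{lem: layer}
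Consider a configuration that is smooth or of order $\sigma$, and let $C,\tau>0$. There are $s_0>0$ and an even function $\varphi$, invariant under $\Phi$ far out and with $|\varphi|+\varrho|\nabla\varphi|\le\tau$, such that the following holds. If $G'$ is $G$ or a companion of $G$, then wherever $G'$ is defined,
\begin{align*}
\Rc(e^{-2\varphi}G')\ &\ge\ \Rc(G')-\tau\varrho^{-2}G',\\
\Rc(e^{-2\varphi}G')\ &\ge\ \Rc(G')+C\varrho^{-2}G'\qquad\text{on each set }\{s_S\le s_0\varrho\}.
\end{align*}
\end{lemma}

\begin{proof}
Given $\tau',s_1>0$, there is a smooth function $\chi$ on $[0,\infty)$, supported in $[0,s_1]$, with $\chi(s)=s^2/2$ near $0$ and $-\tau'\le\chi''\le1$. To get it, let $\chi''$ consist of a thin positive bump at $0$, a wide negative bump and a second positive bump, chosen so that $\int\chi''=\int s\chi''=0$. For $\tau'\le1$ we have $|\chi|\le s_1^2$, $|\chi'|\le s_1$ and $\chi'/s\ge-\tau'$.

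Fix a side $S$ and put $\hat s=s_S/\varrho$. Near $S$ we have
\begin{align*}
\langle\nabla u_a,\nabla\hat s\rangle\ =\ \sigma_a\frac{|\nabla\hat s|^2}{\hat s}+O(\varrho^{-2}),\qquad\sigma_a\in\{0,\sigma,1\},
\end{align*}
for the warping functions of each $G'$. A logarithmic singularity along an adjacent side $S'$ only affects the error term, since $\hat s$ is even across $S'$. On $T\Sigma$ the Hessian of $\chi(\hat s)$ is $\chi''d\hat s^2+\chi'\nabla^2\hat s$. Hence, with $C_1$ independent of $\tau'$ and $s_1$,
\begin{align*}
\nabla^2_{G'}\chi(\hat s)\ \ge\ -C_1(\tau'+s_1)\varrho^{-2}G'.
\end{align*}
Sufficiently close to $S$ we have $\chi''=1$, $\chi'\ge0$ and $\varrho|\nabla\hat s|\approx1$, so there
\begin{align*}
\Delta_{G'}\chi(\hat s)\ \ge\ \big(\tfrac12-C_1s_1\big)\varrho^{-2}.
\end{align*}
Put $\varphi=4C\sum_S\chi(s_S/\varrho)$. For small $s_1$, at most two terms are nonzero at any point. The assertions follow from (\ref{eqn: conformal}) once $\tau'$ and $s_1$ are small.
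\end{proof}

\subsection*{Notational conventions}
All charts, cutoff functions and other auxiliary objects are chosen equivariantly under $\Phi$ far out. Any estimate with the appropriate power of $\varrho$ therefore needs to be checked only on a compact part of $\Sigma$, which meets finitely many arcs. The constant in a term $O(\cdot)$ may depend on all choices made before the parameter in question.

\section{A model over a thin wedge}

The purpose of this section is to prove the following.

\begin{proposition}[The smooth model]\label{prop: model}
Under (\ref{eqn: budget}), there is a positive smooth configuration.
\end{proposition}

We first choose functions of one variable, which make all curvatures positive except those tangent to the cross-section of the wedge and to the circles. We then correct these by an oscillating perturbation. In this section $r\ge0$ is a coordinate on $\Sigma$.

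\subsection{The radial functions}
For $g=dr^2+h(r)^2dy^2$ and $u_a=u_a(r)$, the form $R_\Sigma$ is diagonal in the frame $\partial_r$, $e_y=h^{-1}\partial_y$, and
\begin{align}\label{eqn: radial}
\begin{split}
R_\Sigma(\partial_r,\partial_r)&=-\frac{h''}h-\sum_ad_a(u_a''+u_a'^2),\qquad
R_\Sigma(e_y,e_y)=-\frac{h''}{h}-\frac{h'}hW',\\
R_a&=-u_a''-u_a'\Big(\frac{h'}h+W'\Big).
\end{split}
\end{align}

Fix smooth functions $f_0$ and $h_0>0$ on $[0,\infty)$ such that $f_0=-r^2$ on $[0,1]$, $f_0=r$ on $[2,\infty)$, $h_0'>0>h_0''$ on $[0,4)$, and $h_0=1$ on $[4,\infty)$. For a small $\kappa>0$ put
\begin{align*}
\bar r=r+\kappa^{-1},\qquad h=\kappa^{-1}h_0+r,\qquad v=\log(1+\kappa f_0).
\end{align*}
Thus $h=\bar r$ for $r\ge4$, and $v=\log(\kappa\bar r)$ for $r\ge2$. Let $u=v$ on $[0,3]$, and let $u'=\lambda(r)/\bar r$ on $[3,\infty)$. Here $\lambda$ is smooth and nonincreasing, equals $1$ to infinite order at $3$, is less than $1$ on $(3,\infty)$, and equals $\frac12$ on $[4,\infty)$. Consider
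\begin{align*}
Q_0=-\frac{h''}h-K(u''+u'^2)-d_*(v''+v'^2),\qquad
P_0=\frac{h'}h+Ku'+d_*v'-\frac1{\bar r}.
\end{align*}
On $[0,3]$ the terms $-h''/h$ and $h'/h$ have a positive lower bound independent of $\kappa$, and all other terms are $O(\kappa)$. On $(3,\infty)$ we have $u''+u'^2<0$, $v''+v'^2=0$ and $Ku'\ge2/\bar r$. So for small $\kappa$ both functions are positive everywhere. For $r\ge4$,
\begin{align*}
\bar r^2Q_0=\frac K4>A+A_2,\qquad \bar rP_0=\frac K2+d_*>A.
\end{align*}
We can therefore choose a smooth nondecreasing function $\beta$, with $\beta=\kappa'r\bar r$ on $[0,1]$ for a small $\kappa'>0$ and $\beta=1$ on $[5,\infty)$, such that
\begin{align*}
A\beta+A_2\beta^2<\bar r^2Q_0\qquad\text{and}\qquad A\beta<\bar rP_0\qquad\text{on }[0,\infty).
\end{align*}
Define $w$ by $w(0)=0$ and $w'=-\beta/\bar r$, and set
\begin{align*}
u_i=u,\qquad u_*=v,\qquad u_a=\alpha_aw\quad(a\in\mathcal N).
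\end{align*}
By (\ref{eqn: radial}), for all $r\ge0$ and $a\in\mathcal N$,
\begin{align}\label{eqn: radial_positive}
\begin{split}
R_\Sigma(\partial_r,\partial_r)&=Q_0+\frac{A\beta'}{\bar r}-\frac{A\beta+A_2\beta^2}{\bar r^2}>0,\\
\frac{R_a}{\alpha_a}&=\frac{\beta'}{\bar r}+\frac\beta{\bar r}\Big(P_0-\frac{A\beta}{\bar r}\Big)>0.
\end{split}
\end{align}

\subsection{The tip}
On $[0,1]$ each $u_a$ is a smooth function of $r^2$ with $u_a''<0$ and $u_a''\le u_a'\le0$. Taking $\kappa$ and $\kappa'$ small, we also have $|W'|<1$ there. Hence $u_a''+u_a'^2<0$ and $u_a''+u_a'W'<0$. It follows that all quantities in (\ref{eqn: radial}) are positive on $(0,1]$, and that they stay positive if $h$ is replaced by any positive concave function with positive derivative.

For small $\delta>0$, choose such a function $\tilde h$ with $\tilde h=\pi r/\delta$ near $0$ and $\tilde h=h$ for $r\ge\frac12$. Let $\Sigma$ be $[0,\infty)\times[0,\delta]$ with $\{r=0\}$ collapsed to a point, and let $g=dr^2+\tilde h^2dy^2$. Near that point $\Sigma$ is a flat half-disc. The $u_a$ are even there and have negative definite Hessians, so positivity also holds at the tip.

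On $\{r\ge\frac12\}$ define $t$ by $dt=dr/h$, with $t=\log\bar r$ for $r\ge4$. Then $g=h^2(dt^2+dy^2)$, and (\ref{eqn: similar}) holds for $r\ge5$. The functions $h^2R_\Sigma(e_y,e_y)$ and $h^2R_i$ do not depend on $\delta$ on $\{r\ge\frac12\}$. They are positive for $r\le1$ and constant for $r\ge5$. So there is a smooth function $b=b(t)\ge0$, zero for $r\le\frac34$ and constant for $r\ge1$, with
\begin{align}\label{eqn: b}
h^2R_\Sigma(e_y,e_y)+b>0\qquad\text{and}\qquad h^2R_i+\frac bK>0\qquad\text{on }\{r\ge\tfrac12\}.
\end{align}

\subsection{Letting the circles take turns}
Choose a smooth $K$-periodic function $\psi\ge0$, supported in $(-1,1)+K\Z$, with $\sum_{i=1}^K\psi(\cdot-i)=1$. Its mean is $1/K$, so there is a $K$-periodic function $\Psi$ with $\Psi''=\psi-1/K$. For a large even integer $L$, put
\begin{align*}
\ell=\frac{\log4}{KL},\qquad\delta=\ell^2,\qquad
y_i=\begin{cases}0&\text{for } i\text{ even},\\ \delta&\text{for } i\text{ odd},\end{cases}
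\end{align*}
and replace $u_i$ by $u_i+q_i$, where
\begin{align*}
q_i\ =\ b(t)\Big(\ell^2\,\Psi(t/\ell-i)-\tfrac12\psi(t/\ell-i)\,(y-y_i)^2\Big).
\end{align*}
These functions are $\Phi$-invariant far out. Writing $\psi_i=\psi(t/\ell-i)$, we have, uniformly on $\{r\ge\frac12\}$,
\begin{align*}
\partial_tq_i,\ \partial_yq_i,\ \partial_t\partial_yq_i=O(\ell),\qquad
\partial_t^2q_i=b\Big(\psi_i-\frac1K\Big)+O(\ell),\qquad
\partial_y^2q_i=-b\psi_i.
\end{align*}
Thus $\sum_i\partial^2q_i=-b\,dy^2+O(\ell)$ and $\Delta_0q_i=-b/K+O(\ell)$. By (\ref{eqn: Ricci_conformal}), the form $R_\Sigma$ changes by $b\,dy^2+O(\ell)$, each $h^2R_i$ changes by $b/K+O(\ell)$, and each $h^2R_a$ with $a\in\mathcal N$ changes by $O(\ell)$. In view of (\ref{eqn: radial_positive}) and (\ref{eqn: b}), the positivity conditions hold for large $L$.

It remains to define the arcs. Choose an integer $j_0$ such that $t=j_0\ell$ corresponds to a value of $r$ in $[\frac12,\frac23]$. For $j\ge j_0$, let $I_j$ be the arc $\{|t/\ell-j|\le1\}$, taken on the side $y=\delta$ if $j$ is even and on the side $y=0$ if $j$ is odd. Extend $I_{j_0}$ and $I_{j_0+1}$ down to the tip. Let $i(I_j)\equiv j\pmod K$, and color the arcs alternately along $\partial\Sigma$. Since $K\ge4$, condition (A1) holds.

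The function $q_i$ is even along the side $y=y_i$. Along the other side it is locally independent of $y$, except on compact subsets of the interiors of the arcs of index $i$. So the evenness conditions for a smooth configuration hold.

Far out $\Phi(I_j)=I_{j+KL}$, and colors are preserved because $KL/2$ is even. Fix a large $j_1$. Put $n_{I_j}=1$ for $j<j_1+KL$, and $n_{I_{j+KL}}=2n_{I_j}$ for $j\ge j_1$. This gives (A2). The differences $v_{I_{j+KL}}-v_{I_j}$ with $j_1\le j<j_1+KL$ include all the $e_i$, and (A3) follows. This proves Proposition \ref{prop: model}. \qed

\section{Inserting the corners}

We now turn the endpoints of the arcs into right-angled corners. The idea is to let each warping function vanish along its own arcs to a small order $\sigma$. The Hessian of $\log y$ then supplies enough Ricci curvature to change the angle at an endpoint from $\pi$ to $\pi/2$, provided that the change is spread over many scales.

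\begin{proposition}[Corners]\label{prop: corners}
If there is a positive smooth configuration, then for all small $\sigma>0$ there is a positive configuration of order $\sigma$.
\end{proposition}

\subsection{The deformation}
At each endpoint $P$ of an arc, choose a boundary chart $z=x+\sqrt{-1}\,y$, with $\rho=|z|<1$, centered at $P$ and in which all $u_a$ are even. We take these half-discs to be disjoint. Let $I$ and $J$ be the arcs containing $\{x\le0,\ y=0\}$ and $\{x\ge0,\ y=0\}$, and write $i=i(I)$ and $j=i(J)$. Put $\sqrt z=x_1+\sqrt{-1}\,x_2$, so that
\begin{align*}
x_1^2=\frac{\rho+x}2,\qquad x_2^2=\frac{\rho-x}2,\qquad 2x_1x_2=y.
\end{align*}
Near $P$ we have $I=\{x_1=0\}$ and $J=\{x_2=0\}$.

Write $g=e^{2\nu}g_0$ in these charts. Choose $\Theta\ge 1$ so that the Euclidean norms of $d\nu$, $dW$ and all $du_a$ are at most $\Theta-1$ on all the sets $\{\rho\le\frac12\}$. Apply Lemma \ref{lem: layer} with $C$ large and $\tau$ small, and rename the result $(g,u_a)$. It is a positive smooth configuration, those norms are at most $\Theta$, and for some $\rho_1\in(0,\frac12)$,
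\begin{align}\label{eqn: reserve}
R_\Sigma\ \ge\ 700\,\Theta^2g_0\qquad\text{on each half-disc }\{\rho\le\rho_1\}.
\end{align}

For every arc $I$, choose a smooth function $U_I$ on $\Sigma\setminus I$ with these properties:
\begin{enumerate}
\item $U_I-\log y$ is smooth near the interior points of $I$;
\item $U_I$ is even near the boundary points outside $I$;
\item on the half-discs $\{\rho\le\frac12\}$ at the endpoints of $I$, it equals $\log x_1$ or $\log x_2$, whichever is singular along $I$;
\item its support lies in a small neighborhood of the union of $I$ and these two half-discs.
\end{enumerate}
The local requirements are compatible, because $\log x_1$ is even near $J\setminus\{P\}$ and equals $\log y-\log(2x_2)$. So an even partition of unity produces $U_I$.

For small $\sigma$, choose a smooth nonincreasing function $\gamma:(0,1]\to[36\sigma,\frac12]$ with
\begin{align*}
\gamma=\tfrac12\ \text{ near }0,\qquad
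\gamma(\rho)=36\sigma\ \text{ for }\rho\ge\frac{\sigma}{24\Theta},\qquad
\rho|\gamma'(\rho)|\le\sigma^2.
\end{align*}
Let $\xi$ be a fixed cutoff function, equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Put $\nu_1=\xi(\rho)\int_\rho^1\gamma(s)\,ds/s$ in each half-disc, and $\nu_1=0$ elsewhere. The new metric and functions are
\begin{align*}
\tilde g=e^{2\nu_1}g,\qquad
\tilde u_k=u_k+\sigma\sum_{i(I)=k}U_I\quad(1\le k\le K),\qquad
\tilde u_a=u_a\quad\text{otherwise}.
\end{align*}
Close to $P$ the function $e^{2\nu_1}$ is a constant multiple of $\rho^{-1}$, so $\tilde g$ is a constant multiple of $e^{2\nu}(dx_1^2+dx_2^2)$. A smooth function of $(x,y^2)$ is a smooth function of $(x_1^2,x_2^2)$. Hence $(x_1,x_2)$ is a corner chart, and we have a configuration of order $\sigma$.

We now estimate the changes in the two expressions (\ref{eqn: Ricci_conformal}), computed in the original conformal charts.

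\subsection{Away from the endpoints}
Outside the half-discs $\{\rho\le\rho_1\}$, the function $\nu_1$ is even and is $O(\sigma)$ with all its derivatives. Away from the boundary all changes are thus $O(\sigma)$. Near an arc $I$, the change in $R_\Sigma$ has the form
\begin{align*}
\Big(\frac{\sigma(1-\sigma)}{y^2}+O\Big(\frac\sigma y\Big)\Big)dy^2+O\Big(\frac\sigma y\Big)\,dx\cdot dy+O(\sigma)\,dx^2.
\end{align*}
For the last coefficient we used that $\partial_y\nu/y$ and $\partial_y\nu_1/y$ are bounded. By the Cauchy--Schwarz inequality, this change is at least $-O(\sigma)g_0$. The change in $e^{2\nu}R_{i(I)}$ is $\sigma(1-\sigma)y^{-2}+O(\sigma/y)\ge-O(\sigma)$. For the other indices it is $O(\sigma)$, since $\partial_yu_a/y$ is bounded. So positivity is preserved in this region when $\sigma$ is small.

\subsection{Near an endpoint}
On $\{\rho\le\rho_1\}$ we have $U_I=\log x_1$, $U_J=\log x_2$ and $U:=U_I+U_J=\log(y/2)$. Put
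\begin{align*}
\omega_1=\frac{dx}\rho,\qquad\omega_2=\frac{dy}y,\qquad q=\omega_1^2+\omega_2^2,\qquad\lambda=\frac x\rho\in[-1,1].
\end{align*}
Direct differentiation gives $dU=\omega_2$ and
\begin{gather*}
dU_I=\tfrac12\big(\omega_1+(1-\lambda)\omega_2\big),\qquad
dU_J=\tfrac12\big(-\omega_1+(1+\lambda)\omega_2\big),\\
d\nu_1=-\gamma\big(\lambda\omega_1+(1-\lambda^2)\omega_2\big),\qquad
\rho^{-2}g_0=\omega_1^2+(1-\lambda^2)\omega_2^2\le q.
\end{gather*}
By (\ref{eqn: Ricci_conformal}), the change in $R_\Sigma$ is $T_0+T_1+T_2+T_3+T_4$, where
\begin{align*}
T_0&=\sigma\big(-\partial^2U+2\,d\nu_1\cdot dU-\langle d\nu_1,dU\rangle_0\,g_0\big),\\
T_1&=-\sigma^2(dU_I^2+dU_J^2)-(\Delta_0\nu_1)g_0,\\
T_2&=2\sigma\big(d\nu\cdot dU-du_i\cdot dU_I-du_j\cdot dU_J\big),\\
T_3&=2\,d\nu_1\cdot dW-\langle d\nu_1,dW\rangle_0\,g_0,\\
T_4&=-\sigma y^{-1}(\partial_y\nu)\,g_0.
\end{align*}
The first term is the useful one. Since $\langle d\nu_1,dU\rangle_0=-\gamma\rho^{-2}$ and $\gamma\le\frac12$,
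\begin{align}\label{eqn: key}
T_0\ =\ \sigma\big(\gamma(\omega_1-\lambda\omega_2)^2+(1-\gamma)\omega_2^2\big)\ \ge\ \tfrac13\sigma\gamma\,q.
\end{align}
Indeed, the form $(\omega_1-\lambda\omega_2)^2+\omega_2^2$ has determinant $1$ and trace at most $3$ with respect to $q$. Next, $dU_I^2+dU_J^2\le2q$ and $-\Delta_0\nu_1=\gamma'/\rho\ge-\sigma^2\rho^{-2}$. Hence $T_1\ge-3\sigma^2q$, and $\gamma\ge36\sigma$ gives
\begin{align*}
T_0+T_1\ \ge\ \tfrac14\sigma\gamma\,q.
\end{align*}

Let $X$ be a $g_0$-unit vector and put $H=q(X,X)^{1/2}$, so that $H\ge\rho^{-1}$. Then
\begin{align*}
|T_2(X,X)|\ \le\ 10\sigma\Theta H\ \le\ \tfrac18\sigma\gamma H^2+200\,\Theta^2\frac\sigma\gamma\ \le\ \tfrac18\sigma\gamma H^2+6\Theta^2.
\end{align*}
Also $|T_3(X,X)|\le3\Theta\gamma/\rho\le3\Theta\gamma H$. Where $\rho\le\sigma/(24\Theta)$, this is at most $\frac18\sigma\gamma H^2$. Elsewhere $\gamma=36\sigma$, and it is at most
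\begin{align*}
\tfrac18\sigma\gamma H^2+18\,\Theta^2\frac\gamma\sigma\ =\ \tfrac18\sigma\gamma H^2+648\,\Theta^2.
\end{align*}
Finally $T_4=O(\sigma)g_0$, since $\nu$ is even. Adding up and using (\ref{eqn: reserve}), we find that the new form $R_\Sigma$ is at least $\big(46\Theta^2-O(\sigma)\big)g_0$ on the half-disc.

For $a\ne i,j$, the change in $e^{2\nu}R_a$ is $-\sigma\partial_yu_a/y=O(\sigma)$. The functions $x_1$ and $x_2$ are conjugate harmonic, so $\Delta_0U_I=-|dU_I|_0^2$ and $\langle dU_I,dU_J\rangle_0=0$. The change in $e^{2\nu}R_i$ is therefore
\begin{align*}
\sigma(1-\sigma)|dU_I|_0^2-\sigma\langle dW,dU_I\rangle_0-\sigma\frac{\partial_yu_i}y\ \ge\ -O(\sigma),
\end{align*}
and the same holds for $j$.

\subsection{Uniformity at the corners}
For small $\sigma$, we have shown that $R_\Sigma$ and the $R_a$ with $a\ne*$ are positive for the new configuration, uniformly outside any neighborhood of the corners. At the corners the lower bound may degenerate, because $e^{2\nu_1}$ is unbounded.

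To repair this, let $\varphi_0$ be an even function supported near the corners and equal to $x_1^2+x_2^2$ close to each of them. Let $\tilde G$ be the warped metric of the new configuration. The Hessian of $\varphi_0$ with respect to $\tilde G$ is bounded, because $\varphi_0$ is even. At a corner it tends to a form that is positive definite on $T\Sigma$ and nonnegative on the fibers. By (\ref{eqn: conformal}), passing to $e^{-2\epsilon\varphi_0}\tilde G$ raises the Ricci tensor by a definite multiple of $\epsilon$ on a fixed neighborhood of each corner, and changes it by $O(\epsilon)$ elsewhere. For small $\epsilon$ the result is a positive configuration of order $\sigma$. This proves Proposition \ref{prop: corners}. \qed

\section{Closing up the circles}

The last step on $\Sigma$ is to make each circle close up smoothly along its arcs, with the prescribed multiplicity.

\begin{proposition}[Closing]\label{prop: closing}
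If there is a positive configuration of some order $\sigma\in(0,1)$, then there is a positive closed configuration.
\end{proposition}

\begin{proof}
We first check that each companion $G'$ satisfies $\Rc(G')\ge-C_1\varrho^{-2}G'$ near the corresponding arc $I$. Since $I$ is geodesic, $\nabla^2s_I/s_I$ is bounded. All the other warping functions are even across $I$, so their logarithms have bounded inner product of gradients with $\log s_I$. At a corner, $s_I$ is even across the adjacent arc $J$, and the same remarks apply to $s_J$.

The only remaining case is a corner at which $f=e^{u_{i(J)}}$ has not been replaced. There $f$ is $x_2^\sigma$ times a positive even function, and
\begin{align*}
-\frac{\nabla^2f}f\ =\ \frac{\sigma(1-\sigma)}{x_2^2}\,dx_2^2+O\Big(\frac1{x_2}\Big)\,dx_1\cdot dx_2+O(1),
\end{align*}
which is bounded below. By evenness, $\langle\nabla\log f,\nabla\log f'\rangle$ is bounded for each of the other warping functions $f'$. The claim now follows from (\ref{eqn: Ricci}).

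Apply Lemma \ref{lem: layer} with $C=C_1+1$ and $\tau$ small. We obtain $\varphi$ and $s_0$ such that $e^{-2\varphi}G$ is positive on $\Sigma$, and $e^{-2\varphi}G'$ is positive on the layer $\{s_I\le s_0\varrho\}$ for each companion $G'$ at $I$. Decrease $s_0$ so that only the layers of adjacent arcs meet.

For a small $\eta>0$, define $\hat g=e^{-2\varphi}g$, put $\hat u_a=u_a-\varphi$ if $a$ is not a circle index, and put
\begin{align*}
e^{\hat u_i}\ =\ \begin{cases}
e^{-\varphi}\,\mathsf m\big(s_I/n_I,\ \eta e^{u_i}\big)&\text{in the layer of an arc $I$ with }i(I)=i,\\
e^{-\varphi}\,\eta e^{u_i}&\text{elsewhere}.
\end{cases}
\end{align*}
Far out, $\Phi$ multiplies $s_I$ by $4$, and multiplies both $n_I$ and $e^{u_i}$ by $2$. So both arguments of $\mathsf m$ are doubled, and (\ref{eqn: similar}) holds. For the same reason, one small $\eta$ makes the two formulas agree near the inner edges of all the layers.

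Close to $I$ the function $e^{u_i}$ is comparable to $s_I^\sigma$, which is much larger than $s_I$. Hence $n_Ie^{\hat u_i}=e^{-\varphi}s_I$ near $I$, and this function has unit gradient along $I$ with respect to $\hat g$. Across an adjacent arc both arguments of $\mathsf m$ are even. Thus the new configuration is closed.

Multiplying a warping function by a constant does not affect (\ref{eqn: Ricci}). Lemma \ref{lem: min}, applied once in each layer and twice where two layers meet, bounds the new Ricci blocks from below by convex combinations of those of $e^{-2\varphi}G$ and $e^{-2\varphi}G'$. So the new configuration is positive.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm: product}}
Choose a $Q$-invariant inner product on $\mathfrak n$, and let $V_k$ be the orthogonal complement of $\mathfrak n^{k+1}$ in $\mathfrak n^k$. Denote by $g_k$ the left-invariant symmetric form on $N$ given by the inner product on $V_k$ and zero on the other summands. It is invariant under $N\rtimes Q$.

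Let $\mathcal N$ consist of an index $T$ and the nonzero spaces $V_k$, with
\begin{align*}
d_T=2,\quad\alpha_T=\alpha,\qquad d_{V_k}=\dim V_k,\quad\alpha_{V_k}=\alpha_k:=k-1+k\alpha,
\end{align*}
and let $d_*=\dim F$. By (\ref{eqn: K}), condition (\ref{eqn: budget}) holds for small $\alpha>0$. We note that
\begin{align}\label{eqn: weights}
[V_k,V_l]\subset\bigoplus_{m\ge k+l}V_m,\qquad\text{and}\qquad\alpha_m-\alpha_k-\alpha_l\ge1\quad\text{for }m\ge k+l.
\end{align}
Propositions \ref{prop: model}, \ref{prop: corners} and \ref{prop: closing} give a positive closed configuration $(\Sigma,g,u_a)$.

\subsubsection{The manifold $B$}
Let $\mathbb T=(\R^K\times\R^2)/2\pi(\Z^K\times\Z^2)$, with coordinates $\theta_1,\ldots,\theta_K,\vartheta_1,\vartheta_2$. Let $B$ be the quotient of $\Sigma\times\mathbb T$ in which, over each arc $I$, the circle generated by $v_I$ is collapsed. For adjacent arcs $I$ and $J$, the components of $v_I$ and $v_J$ in $\Z^2$ are the two standard basis vectors, by (A1). So $v_I,v_J$ extend to a basis of the lattice. It follows that $B$ is a smooth manifold of dimension $K+4$. It is modeled on $\R\times\mathbb C\times T^{K+1}$ over the interior of an arc and on $\mathbb C^2\times T^K$ over a corner, with $y$ and $x_1,x_2$ as the respective radial coordinates.

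The part $B^\circ$ of $B$ over the interior of $\Sigma$ has fundamental group $\Z^K\times\Z^2$. Its complement has codimension two, so this group surjects onto $\pi_1(B)$. Each $v_I$ bounds a disc in $B$, and therefore $B$ is simply connected by (A3).

\subsubsection{The metric}
For each arc $I$ choose an even cutoff function $\chi_I$ that equals $1$ near $I$ and vanishes near all arcs other than $I$ and its two neighbors. Put
\begin{align*}
\mathcal A_c\ =\ \sum_{c(I)=c}\chi_I\,\frac{d\theta_{i(I)}}{n_I},\qquad c=1,2.
\end{align*}
For $\epsilon,\epsilon_F\in(0,1)$, define on $B^\circ\times N\times F$
\begin{align*}
G_\epsilon\ =\ g+\sum_{i=1}^Ke^{2u_i}d\theta_i^2+\epsilon^2e^{2u_T}\sum_{c=1}^2(d\vartheta_c-\mathcal A_c)^2
+\sum_k\epsilon^{2\alpha_k}e^{2u_{V_k}}g_k+\epsilon_F^2e^{2u_*}g_F.
\end{align*}
This metric is invariant under $\mathbb T$ and under $N\rtimes Q$.

Cover $\Sigma$ by small open sets $O$, with finitely many up to the action of $\Phi$. We require that $O$ meets at most two arcs, which are then adjacent, and that $\chi_I=1$ on $O$ whenever $O$ meets $I$. Over $O$, pass to the covering space of $B$ in which the torus is replaced by $\R^{K+2}$ modulo the vectors $2\pi v_I$ of the arcs meeting $O$. For each such arc, substitute $\vartheta_{c(I)}-\theta_{i(I)}/n_I$ for $\vartheta_{c(I)}$. In the new coordinates $2\pi v_I$ is just the translation of $\theta_{i(I)}$ by $2\pi n_I$. So $\phi_I=\theta_{i(I)}/n_I$ is the polar angle around the locus over $I$.

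The substitution removes from $\mathcal A_c$ the terms of the arcs that meet $O$. The remaining form $\mathcal A_c'$ is smooth on the cover, since $\chi_J$ vanishes near every other arc of index $i(J)$. Because the configuration is closed, near an interior point of $I$ we have
\begin{align*}
g+e^{2u_{i(I)}}d\theta_{i(I)}^2\ =\ e^{2\nu}\big(dx^2+dy^2+y^2d\phi_I^2\big)+E\,y^4d\phi_I^2
\end{align*}
with $\nu$ and $E$ even. This is a smooth metric. The same computation applies in both variables at a corner, and all remaining coefficients are even. Hence $G_\epsilon$ extends smoothly to $B\times N\times F$, and it descends to
\begin{align*}
M\ =\ B\times\big((N\times F)/\Gamma\big).
\end{align*}

\subsubsection{The curvature}
On these local covers consider the reference metric
\begin{align*}
G_0\ =\ g+\sum_ie^{2u_i}d\theta_i^2+e^{2u_T}g_{\R^2}+\sum_ke^{2u_{V_k}}g_{\R^{\dim V_k}}+\epsilon_F^2e^{2u_*}g_F.
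\end{align*}
It is smooth, as above. By (\ref{eqn: similar}), we have $|R_*|\le C\varrho^{-2}$ and $e^{u_*}\le C\varrho$. As $\Rc_{g_F}>0$, we can fix $\epsilon_F$ so small that the block of $\Rc(G_0)$ along $F$ is at least $\varrho^{-2}$. The other blocks are controlled by the positivity of the configuration. So $\Rc(G_0)\ge c\varrho^{-2}G_0$, and by continuity this also holds over $\partial\Sigma$.

We compare $G_\epsilon$ with $G_0$ over $\Phi^j(O)$, where $O$ is one of finitely many sets and $j\ge0$. Pull $G_\epsilon$ back by $\Phi^j$ and by $\theta_i\mapsto2^j\theta_i$. By (A2), this respects the polar angles and the forms $\mathcal A_c'$. Divide the metric by $16^j$, and rescale the coordinates $\vartheta_c$ and the spaces $V_k$ by constants. By (\ref{eqn: similar}), the result is the metric over $O$ given by
\begin{align}\label{eqn: rescaled}
g+\sum_ie^{2u_i}d\theta_i^2+e^{2u_T}\sum_c\big(d\vartheta_c-\epsilon\,4^{-j(1+\alpha)}\mathcal A_c'\big)^2+\sum_ke^{2u_{V_k}}g_k^{\epsilon,j}+\epsilon_F^2e^{2u_*}g_F.
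\end{align}
Here $g_k^{\epsilon,j}$ is defined like $g_k$, for the Lie bracket whose component $V_k\times V_l\to V_m$ is the original one multiplied by
\begin{align*}
4^j\big(\epsilon\,4^{-j}\big)^{\alpha_m-\alpha_k-\alpha_l}\ \le\ \epsilon.
\end{align*}
The inequality follows from (\ref{eqn: weights}).

In exponential coordinates, the left-invariant coframe of a nilpotent group depends polynomially on the structure constants. So, as $\epsilon\to0$, the metrics (\ref{eqn: rescaled}) converge smoothly to $G_0$ on compact sets, uniformly in $j$. They are invariant under translations of the $\theta_i$ and $\vartheta_c$ and under left translations, so their curvature need only be examined on a compact set. Fixing a small $\epsilon$, we conclude that
\begin{align*}
\Rc(G_\epsilon)\ \ge\ \frac c2\varrho^{-2}G_\epsilon\qquad\text{and}\qquad|\nabla^l\Rm(G_\epsilon)|\ \le\ C_l\varrho^{-2-l}\qquad\text{on }M.
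\end{align*}

Finally, the projection $M\to\Sigma$ is proper and does not increase distances, and curves in $\Sigma$ have lifts of the same length. By (\ref{eqn: similar}), the surface $\Sigma$ is complete, and one plus the distance to a fixed point of $\Sigma$ is comparable to $\varrho$. The fibers have diameter $O(\varrho)$, since all growth exponents are at most $1$. Thus $M$ is complete, $1+r$ is comparable to $\varrho$, and (\ref{eqn: main}) follows. \qed

\subsection{Proof of Theorem \ref{thm: main}}
Let $\Gamma_0\triangleleft\Gamma$ be a torsion-free nilpotent normal subgroup of finite index, and put $Q=\Gamma/\Gamma_0$. By Malcev's theorems \cite[Chapter II]{Raghunathan}, $\Gamma_0$ is a cocompact lattice in a simply connected nilpotent Lie group $N$, and its automorphisms extend uniquely to $N$. So $\Gamma$ acts on $N$, and we may form
\begin{align*}
\hat\Gamma\ =\ (N\rtimes\Gamma)\big/\{(\gamma^{-1},\gamma):\gamma\in\Gamma_0\}.
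\end{align*}
This Lie group has identity component $N$ and component group $Q$. It contains $\Gamma$ as a discrete cocompact subgroup, with $\Gamma\cap N=\Gamma_0$. A maximal compact subgroup of $\hat\Gamma$ meets every component \cite[Chapter XV]{Hochschild}, and it meets $N$ trivially. Hence $\hat\Gamma\cong N\rtimes Q$.

Following \cite{Wilking}, embed $Q$ in $SU(q)$ for some $q\ge2$. Let $F=SU(q)\times S^m$ with $m\ge2$, where $Q$ acts by left translations on the first factor. An element of $\Gamma$ with a fixed point in $F$ lies in $\Gamma_0$, which acts freely on $N$. So $\Gamma$ acts freely and cocompactly on the simply connected manifold $N\times F$. Theorem \ref{thm: product} gives a manifold with fundamental group $\Gamma$ that satisfies (\ref{eqn: main}). Varying $m$ gives all large dimensions.

For the integral Heisenberg group, take $N$ to be the three-dimensional Heisenberg group, with $Q$ trivial and $F$ a point. Condition (\ref{eqn: K}) reads $K>8$, and $K=10$ gives $n=14+3=17$. \qed

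\medskip
Corollary \ref{cor: classification} follows from Theorem \ref{thm: main} and the theorems of Milnor and Gromov.

\section{Connections with known results}

We close by showing that the decay rate in Theorem \ref{thm: main} is optimal. The \emph{escape rate} of $(M,p)$ is the upper limit, as $\gamma$ leaves every finite subset of $\pi_1(M,p)$, of the ratio $(\max_{c_\gamma}r)/\operatorname{length}(c_\gamma)$. Here $c_\gamma$ is a shortest loop at $p$ in the class $\gamma$. We use two known results.
\begin{enumerate}
\item (Pan \cite{PanEscape}) An open manifold with $\Rc\ge0$ and zero escape rate has virtually abelian fundamental group.
\item (Kasue \cite[\S 1]{Kasue}) Under the sectional curvature assumption of Proposition \ref{prop: faster}, the function $\mathsf b(x)=\lim_{t\to\infty}\big(t-d(x,\partial B_t(p))\big)$ satisfies $\mathsf b/r\to1$ at infinity.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop: faster}]
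The function $\mathsf b$ is $1$-Lipschitz, with $\mathsf b\le r$ and $\mathsf b(p)=0$. Let $\mathsf b(x)>0$. Shortest geodesics from $x$ to $\partial B_t(p)$ subconverge to a ray $\varsigma$ with $\mathsf b(\varsigma(s))=\mathsf b(x)+s$. For each $T>0$, the function $\mathsf b(x)+T-d(\cdot,\varsigma(T))$ is smooth near $x$ and touches $\mathsf b$ from below there. Along $\varsigma$ we have $r\ge\mathsf b(x)+s$. The second variation formula, applied to $(1-s/T)$ times a parallel field, shows that the Hessian of this function at $x$ is at least $-T^{-1}-\int_{\mathsf b(x)}^\infty k$. Letting $T\to\infty$, we get
\begin{align*}
\nabla^2\mathsf b\ \ge\ -\int_{\mathsf b}^\infty k(s)\,ds\qquad\text{in the barrier sense on }\{\mathsf b>0\}.
\end{align*}

Let $c$ be a unit speed geodesic loop at $p$, parametrized so that $\mathsf b\circ c$ attains its maximum $R>0$ at $s=0$. Put $\kappa(R)=\int_{R/2}^\infty k$. On the interval around $0$ where $\mathsf b\circ c\ge R/2$, the function $\mathsf b(c(s))+\kappa(R)s^2/2$ is convex. Its one-sided derivatives at $0$ vanish, since $\mathsf b\circ c$ is maximal there. So $\mathsf b(c(s))\ge R-\kappa(R)s^2/2$ on this interval. The loop returns to $\{\mathsf b=0\}$, and therefore $\kappa(R)\operatorname{length}(c)^2\ge R$. This gives
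\begin{align*}
\Big(\frac R{\operatorname{length}(c)}\Big)^2\ \le\ R\,\kappa(R)\ \le\ 2\int_{R/2}^\infty sk(s)\,ds\ \longrightarrow\ 0\qquad\text{as }R\to\infty.
\end{align*}
By (2), $\max_cr\le2R+C$ for a constant $C$. Hence the escape rate is zero, and (1) applies.
\end{proof}

\begin{remark}
The manifolds of Theorem \ref{thm: main} have infinite topological type. Indeed, $H_2(B,B^\circ)$ is free abelian on the infinitely many arcs, while $H_1(B^\circ)$ has rank $K+2$, so $b_2(B)=\infty$. We do not know whether examples of finite topological type exist. We also do not know the least possible dimension for the Heisenberg group. Without a decay condition there is an example of dimension $13$ \cite{NPZ}.
\end{remark}

\end{document}
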